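\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{\Large\textsc{One-Boson Scattering in the Massless Spin-Boson Model -- A Proof without Multiscale Analysis}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The amplitude for scattering one boson at a two-level atom is given exactly by two matrix elements of the resolvent of the complex dilated Hamiltonian. For the massless Spin-Boson model at small coupling, Ballesteros, Deckert and H\"anle derived this formula by contour integration, building on an infrared multiscale analysis. We give a short proof that uses only textbook operator theory. The multiscale analysis is replaced by one inequality, which compares the dilated resolvent with its vacuum expectation and is obtained by rotating the boson field into a second, uncoupled copy. The existence of the ground state, its dilation analyticity and the existence of the resolvents in the formula are proved along the way. We also correct the overall sign of the formula.
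\end{abstract}

\section{Introduction}

In this work we give a short and self-contained proof of the scattering formula of Ballesteros, Deckert and H\"anle \cite[Theorem 2.1]{bdh}. It expresses the one-boson transition matrix of the massless Spin-Boson model through the dilated resolvent, and it is a field-theoretic counterpart of a result of Simon \cite{simon} on Schr\"odinger operators. We treat the same model, the same dilation parameters and the same wave functions as \cite{bdh}, for all sufficiently small couplings. Our formula carries the prefactor $+2\pi i$, whereas the arXiv version of \cite{bdh} has $-2\pi i$. The latter sign comes from a missed complex conjugation, and Appendix \ref{app:sign} shows that it cannot hold.

The obstacle in massless models is that the ground state energy is not isolated. The spectrum of the dilated Hamiltonian near this energy is usually analyzed by spectral renormalization \cite{bfs} or by multiscale analysis \cite{bbp,bdh-res}. For the undilated Spin-Boson Hamiltonian, H\"ubner and Spohn \cite{hs-spec} used a Mourre estimate. They also constructed wave operators \cite{hs-decay}, and reduction formulas for photon scattering were derived in \cite{bfp}. The proof in \cite{bdh} takes the multiscale analysis from \cite{bdh-res}, and a preliminary scattering formula, a contour representation of the time evolution and refined threshold bounds from \cite{bdh-scat}. It then removes five auxiliary cut-offs. The closest later work is that of Hasler \cite{hasler}, who proves an analogous formula for the harder Pauli-Fierz model by Cook's method, a pull-through formula and an Abelian limit. His derivation needs no multiscale analysis by itself. However, it takes the regularity of boundary values of the resolvent as a hypothesis, which is verified by quoting results on the dilation analyticity of the ground state and on the dilated resolvent.

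The present proof imports no spectral or scattering result on the model. Its scattering part consists of one commutator and Plancherel's identity. The ideas there are known: the retarded commutator goes back to \cite{lsz} and appears in \cite{bdh-scat,bdh}, and the Abelian limit is used as in \cite{hasler}. The new ingredient is Lemma \ref{lem:rotation}. It shows that the dilated resolvent is controlled in norm by its vacuum expectation. The latter is a $2\times2$ matrix that does not depend on the dilation, so it obeys the bounds of a self-adjoint resolvent. The proof adapts the rotation argument of Maurey and Pisier for Gaussian concentration \cite{pisier} to a doubled Fock space, a device familiar from \cite{dg}. We are not aware of an earlier use of this argument for resolvents. We do not reprove the further results of \cite{bdh-res} on the resonance and on the spectrum below the real axis, which the scattering formula does not involve.

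\subsection{The Spin-Boson model}

We follow the notation of \cite{bdh}. Inner products are antilinear in the first argument. Let $\mathfrak h:=L^2(\R^3)$, let $\mathcal F$ be the bosonic Fock space over $\mathfrak h$ with vacuum $\Omega$, and let $a,a^*$ be the annihilation and creation operators, so that $[a(h),a(l)^*]=\ip{h}{l}$. On $\mathcal H:=\C^2\otimes\mathcal F$ we consider
\begin{align}
H:=K+H_f+gV,\qquad H_f:=\dd\Gamma(\omega),\qquad V:=\sigma_1\big(a(f)+a(f)^*\big),
\end{align}
where $g>0$, $\omega(k):=|k|$ and
\begin{align}
K:=\begin{pmatrix}e_1&0\\0&0\end{pmatrix},\qquad
\sigma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
f(k)\equiv f(|k|):=e^{-k^2/\Lambda^2}|k|^{-\frac12+\mu}.
\end{align}
The numbers $e_1>0$, $\Lambda>0$ and $\mu\in(0,1/2)$ are fixed. The eigenvectors of $K$ are $\varphi_0:=(0,1)^T$ and $\varphi_1:=(1,0)^T$. The operator $H$ is self-adjoint on $\D(H_f)$ and bounded below, and we set $\lambda_0:=\inf\sigma(H)$.

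\subsection{Complex dilation}

For real $\theta$, let $U_\theta=e^{i\theta A}$ be the unitary group on $\mathcal H$ obtained by second quantization of $\psi(k)\mapsto e^{-3\theta/2}\psi(e^{-\theta}k)$. For complex $\theta$ we define $U_\theta:=e^{i\theta A}$ by the spectral theorem. This closed operator commutes with $\sigma_1$, fixes the vectors of $\C^2\otimes\Omega$, and satisfies $(U_{\overline\theta})^*=U_\theta^{-1}$. For real $\theta$, the operator $U_\theta HU_\theta^{-1}$ equals
\begin{align}\label{eq:Htheta}
H^\theta:=K+e^{-\theta}H_f+gV^\theta,\qquad
V^\theta:=\sigma_1\big(a(f^{\overline\theta})+a(f^\theta)^*\big),
\end{align}
where
\begin{align}\label{eq:ftheta}
f^\theta(k):=e^{-\theta(1+\mu)}e^{-e^{-2\theta}k^2/\Lambda^2}|k|^{-\frac12+\mu}.
\end{align}
We fix $\boldsymbol\nu\in(0,\pi/16)$ and put
\begin{align}
\mathcal U:=\{\theta\in\C:|\Re\theta|<10^{-3},\ |\Im\theta|<\pi/16\},\qquad
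\mathcal S:=\{\theta\in\mathcal U:\Im\theta>\boldsymbol\nu\}.
\end{align}
Since $\mu>0$, the norms $\norm{f^\theta}$ and $\norm{f^\theta/\omega}$ are bounded on $\mathcal U$. For $\theta\in\mathcal U$, Eq.\ \eqref{eq:Htheta} defines an analytic family of type A on $\D(H_f)$ with $(H^\theta)^*=H^{\overline\theta}$; see Appendix \ref{app:facts}.

\begin{definition}\label{def:gs}
Let $P_0^\theta$ be the eigenprojection of $H^\theta$ at $\lambda_0$, i.e., the projection onto $\ker(H^\theta-\lambda_0)$ along the closure of $\Ran(H^\theta-\lambda_0)$. The dilated and undilated ground states are
\begin{align}
\Psi^\theta_{\lambda_0}:=P_0^\theta\,\varphi_0\otimes\Omega,\qquad \Psi_{\lambda_0}:=\Psi^0_{\lambda_0}.
\end{align}
\end{definition}

For $\theta=0$ this projection is $1_{\{\lambda_0\}}(H)$. In Section \ref{sec:key} we show, for small $g$ and $\theta\in\mathcal S$, that $P_0^\theta$ and $P_0^{\overline\theta}$ exist, that $\Psi_{\lambda_0}\neq0$, and that the dilated ground states are the analytic continuations of $U_\theta\Psi_{\lambda_0}$.

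\subsection{Scattering theory}

Let $\mathfrak h_0:=C_c^\infty(\R^3\setminus\{0\})$. For $h\in\mathfrak h_0$ and $\psi\in\D(H_f^{1/2})$ one sets
\begin{align}
a_\pm(h)\psi:=\lim_{t\to\pm\infty}a_t(h)\psi,\qquad
a_t(h):=e^{itH}a(h_t)e^{-itH},\qquad h_t:=e^{-it\omega}h,
\end{align}
and $a_\pm^*(h)$ denotes the adjoint of $a_\pm(h)$. The limits are shown to exist in Section \ref{sec:prelim}. For $h,l\in\mathfrak h_0$, the one-boson transition matrix coefficient is
\begin{align}\label{eq:T}
T(h,l):=\norm{\Psi_{\lambda_0}}^{-2}\ip{a_+^*(h)\Psi_{\lambda_0}}{a_-^*(l)\Psi_{\lambda_0}}-\ip{h}{l}.
\end{align}

\section{Main result}

\begin{theorem}[Scattering Formula]\label{thm:main}
There is $g_0>0$, depending only on $e_1,\Lambda,\mu$ and $\boldsymbol\nu$, such that the following holds for $0<g\le g_0$ and $\theta\in\mathcal S$. The vectors $\Psi_{\lambda_0}\ne0$, $\Psi_{\lambda_0}^\theta$ and $\Psi_{\lambda_0}^{\overline\theta}$ are well defined, the resolvents below exist for all $k'\neq0$, and for all $h,l\in\mathfrak h_0$,
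\begin{align}\label{eq:main}
T(h,l)=\int\dd^3k\,\dd^3k'\,\overline{h(k)}\,l(k')\,\delta(\omega(k)-\omega(k'))\,T(k,k'),
\end{align}
where
\begin{align}\label{eq:kernel}
T(k,k')=2\pi ig^2f(k)f(k')\norm{\Psi_{\lambda_0}}^{-2}\Big(
&\big\langle\sigma_1\Psi^{\overline\theta}_{\lambda_0},(H^\theta-\lambda_0-|k'|)^{-1}\sigma_1\Psi^\theta_{\lambda_0}\big\rangle\notag\\
+{}&\big\langle\sigma_1\Psi^{\theta}_{\lambda_0},(H^{\overline\theta}-\lambda_0+|k'|)^{-1}\sigma_1\Psi^{\overline\theta}_{\lambda_0}\big\rangle\Big).
\end{align}
\end{theorem}

In spherical coordinates, the right-hand side of \eqref{eq:main} means
\begin{align}\label{eq:delta}
\int_0^\infty\dd r\,r^4\int_{S^2\times S^2}\dd\Sigma\,\dd\Sigma'\,\overline{h(r\Sigma)}\,l(r\Sigma')\,T(r\Sigma,r\Sigma').
\end{align}

\begin{remark}
The sign in \eqref{eq:kernel} agrees with the formula of \cite{hasler}. We have also corrected two misprints in the arXiv version of \cite{bdh}. The definition of $U_\theta$ gives $e^{-2\theta}$, rather than $e^{2\theta}$, in \eqref{eq:ftheta}. The Jacobian $r^4$ in \eqref{eq:delta} is missing from the display that follows the theorem there, although it is used in the proof.
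\end{remark}

From now on $g\le1$, and $C$ stands for positive constants that depend only on $e_1,\Lambda,\mu$ and $\boldsymbol\nu$.

\section{Proof of the main result}

Section \ref{sec:prelim} expresses $T(h,l)$ through the resolvent of $H$, and Section \ref{sec:ingredients} relates this resolvent to that of $H^\theta$. Section \ref{sec:key} shows that the vectors and resolvents in Theorem \ref{thm:main} exist, and Section \ref{sec:proof} combines these results. A reader who accepts the spectral results of \cite{bdh-res}, as is done in \cite{bdh}, may skip Section \ref{sec:key}. We abbreviate
\begin{align}
\Psi:=\Psi_{\lambda_0},\qquad\Phi:=\sigma_1\Psi,\qquad L:=H-\lambda_0,\qquad R(z):=(H^\theta-z)^{-1}.
\end{align}

\subsection{Preliminary scattering formula}\label{sec:prelim}

For $h\in\mathfrak h_0$ let $F_h(r):=r^2f(r)\int\dd\Sigma\,h(r\Sigma)$. Then $F_h\in C_c^\infty((0,\infty))$, so that
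\begin{align}\label{eq:fourier}
\ip{f}{h_t}=\int_0^\infty\dd r\,F_h(r)e^{-itr}
\end{align}
is a Schwartz function of $t$.

\begin{theorem}[Preliminary Scattering Formula]\label{thm:prelim}
If $\Psi\neq0$, then for all $h,l\in\mathfrak h_0$,
\begin{align}\label{eq:prelim}
T(h,l)=\frac{2\pi ig^2}{\norm{\Psi}^2}\lim_{\eta\downarrow0}\int_0^\infty\dd r\,\overline{F_h(r)}F_l(r)
\big\langle\Phi,\big[(L-r-i\eta)^{-1}+(L+r+i\eta)^{-1}\big]\Phi\big\rangle.
\end{align}
\end{theorem}

\begin{proof}
Put $\sigma_1(t):=e^{itH}\sigma_1e^{-itH}$. As forms on $\D(H)$ we have $[H,a(h)^*]=a(\omega h)^*+g\ip{f}{h}\sigma_1$, and hence $\partial_t\,a_t(h)^*=ig\ip{f}{h_t}\sigma_1(t)$. This derivative is a bounded operator whose norm is integrable in $t$. We integrate and extend the result by continuity to $\D(H_f^{1/2})$, the form domain of $H$. On this domain, $a_t(h)$ and $a_t(h)^*$ thus converge as $t\to\pm\infty$, and
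\begin{align}\label{eq:cook}
a_t(h)^*=a_-^*(h)+B_t(h),\qquad a_t(h)=a_-(h)+B_t(h)^*,
\end{align}
with the bounded operators $B_t(h):=ig\int_{-\infty}^t\dd s\,\ip{f}{h_s}\sigma_1(s)$.

Next, $a(h_t)\psi\to0$ as $t\to\pm\infty$ for every $\psi\in\D(H_f^{1/2})$. For $\psi=\varphi_i\otimes a(l_1)^*\cdots a(l_n)^*\Omega$ with $l_j\in\mathfrak h_0$ this is the Riemann-Lebesgue lemma. Such vectors span a core of $H_f^{1/2}$, and the first bound in \eqref{eq:abounds} is uniform in $t$, which gives the general case. As $\Psi$ is an eigenvector of $H$, it follows that $a_\pm(h)\Psi=0$. The commutation relations give $\ip{a_t(h)^*\Psi}{a_t(l)^*\Psi}=\ip{h}{l}\norm\Psi^2+\ip{a_t(l)\Psi}{a_t(h)\Psi}$, and therefore
\begin{align}\label{eq:iso}
\ip{a_\pm^*(h)\Psi}{a_\pm^*(l)\Psi}=\ip{h}{l}\norm\Psi^2.
\end{align}
By \eqref{eq:T}, \eqref{eq:cook} and \eqref{eq:iso}, we have $\norm\Psi^2\,T(h,l)=\ip{B_\infty(h)\Psi}{a_-^*(l)\Psi}$. Since $\sigma_1(t)$ commutes with $a_t(l)$, and $a_t(l)\Psi=B_t(l)^*\Psi$,
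\begin{align*}
\ip{\sigma_1(t)\Psi}{a_-^*(l)\Psi}
=\ip{a_t(l)\Psi}{\sigma_1(t)\Psi}-\ip{\sigma_1(t)\Psi}{B_t(l)\Psi}
=\ip{\Psi}{[B_t(l),\sigma_1(t)]\Psi}.
\end{align*}
We insert the definitions of $B_\infty(h)$ and $B_t(l)$, substitute $s=t-\tau$, and use $\sigma_1(t)\Psi=e^{itL}\Phi$. This gives the absolutely convergent integral
\begin{align*}
\norm\Psi^2\,T(h,l)=g^2\int_0^\infty\dd\tau\,\ip{\Phi}{(e^{i\tau L}-e^{-i\tau L})\Phi}\int_\R\dd t\,\overline{\ip{f}{h_t}}\,\ip{f}{l_{t-\tau}}.
\end{align*}
By \eqref{eq:fourier} and Plancherel's identity, the inner integral equals $2\pi\int_0^\infty\dd r\,\overline{F_h(r)}F_l(r)e^{i\tau r}$. By dominated convergence we may insert a factor $e^{-\eta\tau}$ and let $\eta\downarrow0$ outside the integrals. For $\eta>0$ Fubini's theorem applies, and \eqref{eq:prelim} follows from
\[
\int_0^\infty\dd\tau\,e^{i\tau z}(e^{i\tau L}-e^{-i\tau L})=i(L+z)^{-1}+i(L-z)^{-1},\qquad z=r+i\eta.\qedhere
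\]
\end{proof}

\subsection{General ingredients}\label{sec:ingredients}

Let $\Pi$ be the orthogonal projection onto $\C^2\otimes\Omega$. For $z$ in the resolvent set of $H^\theta$ we define the vacuum expectation $m(z):=\Pi R(z)\Pi$, which we also regard as a $2\times2$ matrix. The following lemma is the classical argument of Aguilar and Combes \cite{ac}.

\begin{lemma}\label{lem:AC}
Let $\theta\in\mathcal S$ and $\eta>0$, and suppose that $R(z)$ exists whenever $\Im z\ge\eta$. Then, for these $z$ and all $\phi\in\D(U_{\overline\theta})$, $\psi\in\D(U_\theta)$,
\begin{align}\label{eq:AC}
\ip{\phi}{(H-z)^{-1}\psi}=\ip{U_{\overline\theta}\phi}{R(z)U_\theta\psi}.
\end{align}
In particular,
\begin{align}\label{eq:m}
m(z)=\Pi(H-z)^{-1}\Pi,\qquad\norm{m(z)}\le1/\Im z.
\end{align}
\end{lemma}

\begin{proof}
By applying $1_{[-n,n]}(A)$ and letting $n\to\infty$, we may assume that $U_\theta\phi$ and $U_\theta\psi$ are entire in $\theta$. For $\Re z<-C$, the right-hand side of \eqref{eq:AC} is analytic in $\theta\in\mathcal U$ by \eqref{eq:left}. It equals the left-hand side for real $\theta$, and hence for all $\theta\in\mathcal U$. Analytic continuation in $z$ gives \eqref{eq:AC}. Choosing $\phi,\psi\in\Ran\Pi$ gives \eqref{eq:m}.
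\end{proof}

\subsection{Key estimates}\label{sec:key}

Throughout this section $\theta\in\mathcal S$. We compare $R(z)$ with the operator $m(z-e^{-\theta}H_f)$ on $\mathcal H$, a $2\times2$ matrix whose entries are functions of $H_f$. This operator commutes with $\Pi$, and its norm is at most $\sup_{t\ge0}\norm{m(z-e^{-\theta}t)}$.

\begin{lemma}[Rotation estimate]\label{lem:rotation}
Suppose that $R(z-e^{-\theta}t)$ exists for all $t\ge0$ and that $M_j:=\sup_{t\ge0}t^j\norm{R(z-e^{-\theta}t)}$ is finite for $j=0,1$. Then
\begin{align}
\norm{R(z)-m(z-e^{-\theta}H_f)}\le\pi g\norm{f^\theta/\omega}M_0M_1.
\end{align}
\end{lemma}

\begin{proof}
We work on $\C^2\otimes\mathcal F\otimes\mathcal F$. Let $a$ and $b$ be the annihilation operators of the first and the second copy of $\mathcal F$, and let $H_a,H_b$ and $V_a,V_b$ be the corresponding copies of $H_f$ and $V^\theta$. On $\D(H_a+H_b)$ define
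\begin{align*}
\widetilde H_\alpha:=K+e^{-\theta}(H_a+H_b)+g(\cos\alpha\,V_a+\sin\alpha\,V_b),\qquad\alpha\in\R.
\end{align*}
Identify $\mathcal F\otimes\mathcal F$ with the Fock space over $\mathfrak h\oplus\mathfrak h$, and let $O_\alpha$ be the second quantization of the rotation $(u,v)\mapsto(u\cos\alpha-v\sin\alpha,\,u\sin\alpha+v\cos\alpha)$. This unitary group commutes with $H_a+H_b$ and transforms $a$ into $a\cos\alpha+b\sin\alpha$. Hence $\widetilde H_\alpha=O_\alpha\widetilde H_0O_\alpha^*$.

In $\widetilde H_0=H^\theta+e^{-\theta}H_b$ the second field is uncoupled. Define $X_0:=R(z-e^{-\theta}H_b)$ fiberwise in a spectral representation of $H_b$. Then
\begin{align}\label{eq:X0}
\norm{X_0}\le M_0,\qquad\norm{H_bX_0}\le M_1,\qquad\norm{H_bX_0^*}\le M_1.
\end{align}
The operator $H^\theta X_0=1+(z-e^{-\theta}H_b)X_0$ is bounded as well. So $X_0$ maps into $\D(H_a+H_b)$ and is the inverse of $\widetilde H_0-z$. Consequently $X_\alpha:=O_\alpha X_0O_\alpha^*=(\widetilde H_\alpha-z)^{-1}$, and
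\begin{align*}
X_\alpha-X_0=-gX_\alpha\big((\cos\alpha-1)V_a+\sin\alpha\,V_b\big)X_0.
\end{align*}
Since $V_aX_0$ and $V_bX_0$ are bounded, $X_\alpha$ is norm differentiable at $\alpha=0$ with derivative $-gX_0V_bX_0$. By the group property, its derivative at any $\alpha$ is $-gO_\alpha X_0V_bX_0O_\alpha^*$. For unit vectors $\phi,\psi$, the second bound in \eqref{eq:abounds} and \eqref{eq:X0} yield
\begin{align*}
|\ip{\phi}{X_0V_bX_0\psi}|
\le\norm{X_0^*\phi}\,\norm{b(f^{\overline\theta})X_0\psi}+\norm{b(f^\theta)X_0^*\phi}\,\norm{X_0\psi}
\le2\norm{f^\theta/\omega}M_0M_1.
\end{align*}
Integrating over $\alpha\in[0,\pi/2]$ gives $\norm{X_0-X_{\pi/2}}\le\pi g\norm{f^\theta/\omega}M_0M_1$.

Finally, let $J$ be the isometry $\mathcal H\ni\psi\mapsto\psi\otimes\Omega$. Then $J^*X_0J=R(z)$, because $H_bJ=0$. The operator $\widetilde H_{\pi/2}$ is $\widetilde H_0$ with the two fields exchanged. On the fiber $H_a=t$, the operator $X_{\pi/2}$ is therefore $R(z-e^{-\theta}t)$, acting on $\C^2$ and the second field. Hence $J^*X_{\pi/2}J=m(z-e^{-\theta}H_f)$, and the claim follows.
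\end{proof}

The number $\gamma_\theta:=-\Im e^{-\theta}$ is bounded below on $\mathcal S$ by a positive constant. We set
\begin{align}
\varepsilon:=16\pi g\sup_{\theta\in\mathcal S}\gamma_\theta^{-1}\norm{f^\theta/\omega}\le Cg
\end{align}
and from now on take $g$ so small that $\varepsilon\le1/3$.

\begin{lemma}\label{lem:bound}
For all $z$ with $\Im z>0$, the resolvent $R(z)$ exists and
\begin{align}\label{eq:bound}
\norm{R(z)}\le\frac{2}{\Im z},\qquad\norm{R(z)-m(z-e^{-\theta}H_f)}\le\frac{\varepsilon}{\Im z}.
\end{align}
\end{lemma}

\begin{proof}
For $\eta>0$, let $\mathcal P(\eta,M)$ be the statement that $R(z)$ exists and $\norm{R(z)}\le M/\Im z$ whenever $\Im z\ge\eta$. By \eqref{eq:top}, $\mathcal P(\eta,2)$ holds for large $\eta$. The Neumann series about the points of $\R+i\eta$ shows that $\mathcal P(\eta,2)$ implies $\mathcal P(3\eta/4,4)$. It therefore suffices to show that $\mathcal P(\eta,4)$ implies \eqref{eq:bound} for $\Im z\ge\eta$, and with it $\mathcal P(\eta,2)$.

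Assume $\mathcal P(\eta,4)$ and let $\Im z\ge\eta$. Since $\Im(z-e^{-\theta}t)=\Im z+\gamma_\theta t$, Lemma \ref{lem:rotation} applies with $M_0\le4/\Im z$ and $M_1\le4/\gamma_\theta$. This gives the second bound in \eqref{eq:bound}. The first one follows, because $\norm{m(z-e^{-\theta}H_f)}\le1/\Im z$ by \eqref{eq:m}.
\end{proof}

\begin{lemma}\label{lem:real}
For sufficiently small $g$, uniformly in $\theta\in\mathcal S$, we have $\sigma(H^\theta)\cap\R=\{\lambda_0\}$ and $\Psi\ne0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Every $E\in\sigma(H^\theta)\cap\R$ is an eigenvalue of $H$, with a unit eigenvector $\psi$ such that $\norm{(1-\Pi)\psi}^2\le2\varepsilon^2$.}
Let $W:=\Pi\,1_{\{E\}}(H)\Pi$, $w:=\norm{W}$ and $\nu:=\Im\theta$. For $\eta>0$ and $t\ge0$, the point $\zeta=E+i\eta-e^{-\theta}t$ satisfies $\Im\zeta\ge\eta$ and $\arg(\zeta-E)\in[\pi/2,\pi-\nu]$. So for real $x$,
\begin{align*}
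\frac{\eta}{|x-\zeta|}\le\chi_\eta(x):=\frac{\eta}{\max\{\eta,\,|x-E|\sin\nu\}},
\end{align*}
and \eqref{eq:m} gives $\eta\norm{m(\zeta)}\le\norm{\chi_\eta(H)^{1/2}\Pi}^2=\norm{\Pi\chi_\eta(H)\Pi}$. As $E\in\sigma(H^\theta)$, we obtain from \eqref{eq:bound} that
\begin{align*}
1\le\eta\norm{R(E+i\eta)}\le\norm{\Pi\chi_\eta(H)\Pi}+\varepsilon.
\end{align*}
As $\eta\downarrow0$, $\chi_\eta(H)$ tends strongly to $1_{\{E\}}(H)$. Since $\Pi$ has finite rank, $w\ge1-\varepsilon\ge1/2$.

To improve this bound, we differentiate the identity in \eqref{eq:m} with respect to $z$ and find
\begin{align*}
\Pi(H-z)^{-2}\Pi-m(z)^2=\Pi R(z)(1-\Pi)\cdot(1-\Pi)R(z)\Pi.
\end{align*}
By \eqref{eq:bound}, both factors on the right have norm at most $\varepsilon/\Im z$, because $m(z-e^{-\theta}H_f)$ commutes with $\Pi$. Put $z=E+i\eta$, multiply by $(-i\eta)^2$ and let $\eta\downarrow0$. Since $-i\eta(H-E-i\eta)^{-1}\to1_{\{E\}}(H)$ strongly, we get $\norm{W-W^2}\le\varepsilon^2$. Thus $w(1-w)\le\varepsilon^2$, and so $1-w\le2\varepsilon^2$. Choose a unit vector $v\in\Ran\Pi$ with $Wv=wv$. Then $\psi:=w^{-1/2}1_{\{E\}}(H)v$ is a unit eigenvector of $H$ with $\norm{\Pi\psi}^2=w$, as required.

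\smallskip
\emph{Step 2: This eigenvector satisfies $|\ip{\varphi_0\otimes\Omega}{\psi}|^2>1/2$.}
Here we use $f(e_1)\neq0$, the condition of Fermi's golden rule. Let $\psi^{(n)}$ be the $n$-boson component of $\psi$, and write $\psi^{(0)}=c_0\varphi_0+c_1\varphi_1$. The first two components of $(H-E)\psi=0$ read
\begin{align*}
(K-E)\psi^{(0)}&=-g\sigma_1a(f)\psi^{(1)},\\
(K+\omega-E)\psi^{(1)}+g\,\sigma_1\psi^{(0)}\otimes f&=-g\sigma_1a(f)\psi^{(2)}.
\end{align*}
By Step 1, $\psi^{(1)}$ and $\psi^{(2)}$ have norm at most $Cg$, so both right-hand sides have norm at most $Cg^2$. Suppose that $|c_1|\ge1/2$. The first equation then gives $|E-e_1|\le Cg^2$. Hence $|\omega-E|\le Cg$ on the shell $I:=\{k:|\omega(k)-e_1|\le g\}$. The $\varphi_0$-component of the second equation, restricted to $I$, now gives $\norm{1_If}\le Cg$. This is impossible for small $g$, because $\norm{1_If}^2/g\to8\pi e_1^2f(e_1)^2>0$ as $g\to0$. Thus $|c_1|<1/2$, and $|c_0|^2>3/4-2\varepsilon^2>1/2$.

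\smallskip
\emph{Step 3: Conclusion.}
Eigenvectors of $H$ with different eigenvalues are orthogonal. By Step 2 and Bessel's inequality, $H^\theta$ therefore has at most one real spectral point. It remains to show that $\lambda_0\in\sigma(H^\theta)$, since Step 2 then also gives $\Psi\neq0$.

Otherwise $R(z)$ is analytic in a disc around $\lambda_0$, whose real diameter we call $\Delta$. Let $\phi\in\D(U_\theta)\cap\D(U_{\overline\theta})$. By \eqref{eq:AC} and Stone's formula, the spectral measure of $H$ in $\phi$ has the real-analytic density $\pi^{-1}\Im\ip{U_{\overline\theta}\phi}{R(x)U_\theta\phi}$ on $\Delta$. This density vanishes for $x<\lambda_0$, and hence on all of $\Delta$. Such vectors $\phi$ are dense, so $1_\Delta(H)=0$. This contradicts $\lambda_0\in\sigma(H)$.
\end{proof}

\begin{lemma}\label{lem:gs}
The projections $P_0^\theta$ and $P_0^{\overline\theta}$ exist. Moreover, $\Psi\in\D(U_\theta)\cap\D(U_{\overline\theta})$, $\Psi_{\lambda_0}^\theta=U_\theta\Psi$ and $\Psi_{\lambda_0}^{\overline\theta}=U_{\overline\theta}\Psi$.
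\end{lemma}

\begin{proof}
By \eqref{eq:bound} and the ergodic theorem recalled in Appendix \ref{app:facts}, $P_0^\theta$ exists and is the strong limit of $-i\eta R(\lambda_0+i\eta)$ as $\eta\downarrow0$. Its adjoint is $P_0^{\overline\theta}$. Taking this limit in \eqref{eq:AC} gives
\begin{align*}
\ip{\phi}{P_0^0\psi}=\ip{U_{\overline\theta}\phi}{P_0^\theta U_\theta\psi},\qquad\phi\in\D(U_{\overline\theta}),\ \psi\in\D(U_\theta).
\end{align*}
For $\psi=\varphi_0\otimes\Omega$ this says that $(U_{\overline\theta})^*\Psi_{\lambda_0}^\theta=\Psi$. For $\phi=\varphi_0\otimes\Omega$ it says that $(U_\theta)^*\Psi_{\lambda_0}^{\overline\theta}=\Psi$. These two adjoints are $U_\theta^{-1}$ and $U_{\overline\theta}^{-1}$, respectively.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Lemmas \ref{lem:real} and \ref{lem:gs}, together with $H^{\overline\theta}=(H^\theta)^*$, show that the vectors and resolvents in the theorem exist. By Lemmas \ref{lem:bound} and \ref{lem:real}, the function
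\begin{align}\label{eq:u}
u(z):=\big\langle\sigma_1\Psi^{\overline\theta}_{\lambda_0},(H^\theta-\lambda_0-z)^{-1}\sigma_1\Psi^\theta_{\lambda_0}\big\rangle
\end{align}
is continuous on $\{z:\Im z\ge0,\ z\ne0\}$. By Lemmas \ref{lem:AC} and \ref{lem:gs}, $u(z)=\ip{\Phi}{(L-z)^{-1}\Phi}$ for $\Im z>0$. The inner product in \eqref{eq:prelim} therefore equals $u(r+i\eta)+\overline{u(-r+i\eta)}$. It converges uniformly on the support of $F_h$, which is a compact subset of $(0,\infty)$. Hence
\begin{align}\label{eq:final}
T(h,l)=2\pi ig^2\norm\Psi^{-2}\int_0^\infty\dd r\,\overline{F_h(r)}F_l(r)\Big(u(r)+\overline{u(-r)}\Big).
\end{align}
The numbers $u(r)$ and $\overline{u(-r)}$ are the two inner products in \eqref{eq:kernel} for $|k'|=r$. Inserting the definitions of $F_h$ and $F_l$ turns the right-hand side of \eqref{eq:final} into \eqref{eq:delta}.
\end{proof}

\appendix

\section{Collection of standard facts used in this work}\label{app:facts}

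\subsection{Relative bounds}

For $p=1,2$, the Cauchy-Schwarz inequality gives $\norm{a(h)\psi}^2\le\norm{\omega^{-p/2}h}^2\ip{\psi}{\dd\Gamma(\omega^p)\psi}$. Moreover, $\dd\Gamma(\omega^2)\le H_f^2$, because $\sum_j|k_j|^2\le(\sum_j|k_j|)^2$. Hence
\begin{align}\label{eq:abounds}
\norm{a(h)\psi}\le\norm{h/\sqrt\omega}\,\norm{H_f^{1/2}\psi},\qquad
\norm{a(h)\psi}\le\norm{h/\omega}\,\norm{H_f\psi}.
\end{align}
Also $\norm{a(h)^*\psi}^2=\norm{a(h)\psi}^2+\norm{h}^2\norm\psi^2$. So $V^\theta(H_f+1)^{-1/2}$ is bounded and analytic for $\theta\in\mathcal U$, and $V^\theta$ is infinitesimally bounded with respect to the normal operator $K+e^{-\theta}H_f$. By standard perturbation theory \cite{kato}, $H^\theta$ is an analytic family of type A on $\D(H_f)$, and $(H^\theta)^*=H^{\overline\theta}$.

\subsection{The resolvent far from the spectrum}

For unit vectors $\psi\in\D(H_f)$, Eq.\ \eqref{eq:abounds} gives $|\ip{\psi}{V^\theta\psi}|\le C\norm{H_f^{1/2}\psi}$. Completing the square yields $\Re\ip{\psi}{H^\theta\psi}\ge-C$ for $\theta\in\mathcal U$ and $\Im\ip{\psi}{H^\theta\psi}\le C$ for $\theta\in\mathcal S$. If $z$ has distance $d>0$ from the numerical range of $H^\theta$, then $H^\theta-z$ and its adjoint are bounded below by $d$, so that $R(z)$ exists and $\norm{R(z)}\le1/d$. After enlarging $C$ we obtain:
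\begin{align}
&R(z)\text{ exists}&&\text{for }\theta\in\mathcal U,\ \Re z<-C,\label{eq:left}\\
&R(z)\text{ exists and }\norm{R(z)}\le2/\Im z&&\text{for }\theta\in\mathcal S,\ \Im z\ge C.\label{eq:top}
\end{align}

\subsection{The ergodic theorem for resolvents}

Let $B$ be a closed operator on a Hilbert space, and suppose that $Q_\eta:=-i\eta(B-i\eta)^{-1}$ exists and is uniformly bounded for $\eta>0$. Then, as $\eta\downarrow0$, $Q_\eta$ converges strongly to a bounded projection onto $\ker B$ along $\overline{\Ran B}$; see \cite[Section VIII.4]{yosida}.

Indeed, $Q_\eta=1$ on $\ker B$. Since $\norm{BQ_\eta}=\eta\norm{1-Q_\eta}\to0$, we have $Q_\eta\to0$ strongly on $\overline{\Ran B}$. For any vector $x$, a weak limit point $y$ of $Q_\eta x$ lies in $\ker B$, and $x-y\in\overline{\Ran B}$ because $1-Q_\eta=B(B-i\eta)^{-1}$. So the two subspaces add up to the whole space.

\section{The sign of the scattering kernel}\label{app:sign}

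The sign in \eqref{eq:kernel} can be checked without the commutator computation of Section \ref{sec:prelim}. By \eqref{eq:T}, \eqref{eq:iso} and the Cauchy-Schwarz inequality, $\Re T(h,h)\le0$ for all $h\in\mathfrak h_0$. For $r>0$, the number $u(-r)$ from \eqref{eq:u} is real, and $\pi^{-1}\Im u(r)$ is the density of the spectral measure of $L$ in $\Phi$. For $l=h$, the right-hand side of \eqref{eq:final} thus has real part
\begin{align*}
-2\pi^2g^2\norm\Psi^{-2}\norm{F_h(L)\Phi}^2.
\end{align*}
The matrix $[K,\sigma_1]$ is invertible, so $L\Phi=[K,\sigma_1]\Psi\ne0$. Since $F_h$ can be any function in $C_c^\infty((0,\infty))$, this real part is strictly negative for some $h$. The prefactor $-2\pi i$ would give $\Re T(h,h)>0$ for such $h$, which is impossible.

In the arXiv version of \cite{bdh}, the sign changes at the beginning of Section 3.4. There the integral representation of the incoming annihilation operator is inserted into the antilinear argument of an inner product, and its factor $ig$ is taken out without being conjugated. With the conjugation restored, that computation also leads to \eqref{eq:kernel}.

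\end{document}
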